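# A Square-Root Law for Compact Securities Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Pennock and Wellman showed that a small securities market over $M$ binary events allocates risk optimally when all agents have exponential utility and their beliefs share a decomposable Bayesian network. They left open whether exact efficiency is impossible for other agents, and whether approximate efficiency is possible. We answer both questions.

Exact efficiency requires all $2^M-1$ securities for every regular non-exponential utility, even with two agents and independent events. Approximate efficiency under limited liability requires $2^{\Theta(\sqrt M)}$ securities. This holds for every network of bounded in-degree and any number of agents, provided that the number of distinct beliefs, relative risk aversion, and the ratio of largest to smallest aggregate wealth are bounded. The securities are simple binary bets, chosen without knowing the agents' beliefs, utilities or endowments.

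## 1. Previous results

Pennock and Wellman [1] associate with a directed acyclic graph (DAG) $D$ a market of $\sum_j2^{|\mathrm{pa}(j)|}$ conditional securities. Its equilibrium is Pareto optimal if all agents' equilibrium risk-neutral probabilities factorize over $D$. Their main theorem in terms of primitives (Proposition 5 with Corollary 3) guarantees this when:

- beliefs factorize over $D$ and prior stakes are separable;
- $D$ is decomposable;
- every agent has exponential utility (constant absolute risk aversion, CARA).

The journal version [2] retains decomposability and CARA. Section 6.2 of [1] reports that this particular market can fail without either one. It gives no general impossibility theorem, and it suggests that approximate optimality may hold for wider populations.

Abernethy, Kutty, Lahaie and Sami [3] and Dudík, Lahaie, Rogers and Vaughan [4] compute equilibria for CARA agents who trade the sufficient statistics of an exponential family containing their beliefs. This implicitly removes decomposability, but still needs CARA. For arbitrary preferences, Amershi [5] characterizes full efficiency through a partition generated by aggregate wealth and the beliefs, which the designer must know. Recent work on parlay markets [6, 7] bounds a market maker's loss rather than the traders' welfare loss.

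For general utilities and unknown beliefs, I know of no earlier welfare guarantee with $2^{o(M)}$ securities, even for independent events. Nor do I know of a superpolynomial lower bound for approximate efficiency.

## 2. Model and new results

### The model

The state space is $\Omega=\{-1,1\}^M$. Write $\chi_S(x)=\prod_{j\in S}x_j$ and $f=\sum_S\hat f(S)\chi_S$.

Let $D$ be a DAG on $[M]$ with in-degree at most $d$. Put
$$F_j=\{j\}\cup \mathrm{pa}(j),\qquad \Delta=\{S:S\subseteq F_j\text{ for some }j\}.$$
A function is *local at $j$* if it depends only on $x_{F_j}$. It is *separable* if it is a sum of local functions. The separable functions form the space $\mathcal L=\operatorname{span}\{\chi_S:S\in\Delta\}$.

A *belief* is a strictly positive distribution $P(x)=\prod_jP(x_j\mid x_{\mathrm{pa}(j)})$. Agent $i$ has a belief, a separable endowment $e_i$, and a concave, strictly increasing utility $u_i$. Her expected utility for a wealth profile $c:\Omega\to\mathbb R$ is $U_i(c)$. Aggregate wealth is $W=\sum_ie_i$.

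A *menu* is a list of payoffs $g_1,\dots,g_n$. Without loss of generality, $1,g_1,\dots,g_n$ are linearly independent. Let $V$ be their span. At prices $p_h$, holdings $z_{ih}$ give wealth
$$c_i=e_i+\sum_hz_{ih}(g_h-p_h).$$
In an *equilibrium*, every agent optimizes and holdings sum to zero. An allocation is *marketed* if $\sum_ic_i=W$ and $c_i-e_i\in V$ for all $i$.

A conditional security $\langle A\mid B\rangle$ has net payoff $1_{A\cap B}-p1_B$. For lower bounds involving these securities, we put both indicators in $V$. Thus $\dim V\le 2n+1$.

Let $\mathcal E(D,K,R)$ be the class of economies with any finite number of agents such that:

- there are at most $K$ distinct beliefs;
- endowments are strictly positive and $\max W\le R\min W$;
- wealth must be nonnegative in every state (*limited liability*).

Here utilities are finite on $(0,\infty)$, and $u_i(0)=\lim_{z\downarrow0}u_i(z)$ may be $-\infty$.

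Following Debreu's coefficient of resource utilization [8], call an allocation $c$ **$\varepsilon$-efficient** if no nonnegative allocation $a$ satisfies
$$\sum_ia_i\le(1-\varepsilon)W\qquad\text{and}\qquad U_i(a_i)\ge U_i(c_i)\ \text{ for all }i.$$
The competing allocation $a$ may depend arbitrarily on the state.

### The results

**Theorem 1 (upper bound).** There is an absolute constant $C$ with the following property. Given $D$, $K,R\ge1$, $\gamma\ge0$ and $0<\varepsilon<1/2$, put
$$\lambda=(d+1)(KR/\varepsilon)^{C(\gamma+1)}\sqrt M .$$
There is a menu of at most $2^\lambda$ securities, each of the form $(1+\chi_S)/2$ with $|S|\le\lambda$, such that every economy in $\mathcal E(D,K,R)$ has an equilibrium and the following hold.

**(a)** Suppose the utilities are twice differentiable with $-zu_i''(z)/u_i'(z)\le\gamma$. For every nonnegative allocation of at most $(1-\varepsilon)W$, there is a marketed allocation that every agent strictly prefers. Every equilibrium is $\varepsilon$-efficient.

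**(b)** Suppose instead only that each $u_i(0)$ is finite. For every nonnegative allocation $a$ of $W$, there is a marketed allocation $c$ with
$$U_i(c_i)\ge U_i(a_i)-\varepsilon\bigl(u_i(\max a_i)-u_i(0)\bigr)\quad\text{for all }i.$$
No such $a$ improves on an equilibrium by more than this margin for every agent.

Part (a) covers any mixture of logarithmic, power and linear utilities with relative risk aversion at most $\gamma$. Part (b) needs no smoothness or bound on risk aversion, so one may take $\gamma=0$ there.

**Theorem 2 (matching lower bound).** Fix $0<\varepsilon<1/2$ and any concave, strictly increasing utilities $u_1,u_2$. Give each agent the sure endowment $1/2$, with limited liability. There is $c_0>0$ such that the following holds for all large $M$. For every menu of at most $2^{c_0\sqrt M}$ ordinary or conditional securities, there are two product beliefs for which no equilibrium is $\varepsilon$-efficient.

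In these economies, not trading at all is $\varepsilon$-efficient for every $\varepsilon>1/2$. So the range of $\varepsilon$ cannot be extended past $1/2$.

Product beliefs factorize over every DAG, which gives the following.

**Corollary (square-root law).** Fix $d$, $K\ge2$, $R$, $\gamma$ and $0<\varepsilon<1/2$. For every DAG of in-degree at most $d$, the least number of securities that guarantees $\varepsilon$-efficient equilibria in the economies of Theorem 1(a) is $2^{\Theta(\sqrt M)}$.

The last theorem concerns exact optimality, as in [1]. Call $u$ *regular* if it is $C^2$ on $I=\mathbb R$ or $I=(0,\infty)$, with $u''<0$ and $u'(I)=(0,\infty)$. Wealth now ranges over $I$.

**Theorem 3 (exact efficiency).** Let $D$ be any DAG.

**(a)** For CARA agents on $\mathbb R$, the least number of ordinary securities that guarantees a Pareto optimal equilibrium is exactly $|\Delta|-1$.

**(b)** Let $u$ be regular and not CARA. Suppose a menu has a Pareto optimal equilibrium in every two-agent economy with common utility $u$, sure endowments and product beliefs. Then $V=\mathbb R^\Omega$. The menu therefore has at least $2^M-1$ ordinary securities, or at least $2^{M-1}$ securities if conditional ones are allowed.

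Note that $|\Delta|-1<2\sum_j2^{|\mathrm{pa}(j)|}$. For decomposable $D$, each nonempty $S\in\Delta$ lies in the family of its last vertex in topological order. Then $|\Delta|-1=\sum_j2^{|\mathrm{pa}(j)|}$, which is the count in [1].

Sufficiency in Theorem 3(a) is essentially the calculation in [3, 4]. The new results are Theorems 1 and 2 and the lower bounds in Theorem 3. They concern the number of securities, not the time needed to compute an equilibrium.

### Sources of the methods

The upper bound turns quantum estimation procedures into nonnegative polynomials, as in the polynomial method [9]. It uses phase and amplitude estimation [10, 11] and a unitary of Kothari and O'Donnell [12]. We prove everything we need about these, and the markets themselves are classical. Lemma 5 is a variant of Maurey's sampling argument, and Proposition 6 uses resampling in the manner of Blackwell and Le Cam.

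The lower bound adapts Razborov's trace-norm method [13] and the use of Bernstein's inequality by Nayak and Wu [14]. The special role of CARA under heterogeneous beliefs goes back to Wilson [15].

## 3. Proof of Theorem 1

We estimate likelihood ratios and aggregate wealth by a randomized procedure whose output probabilities have controlled Fourier coefficients. One small menu approximates all such probabilities. Averaging allocations over the outputs keeps every agent solvent in every state.

All constants in $O(\cdot)$ are absolute, and $\mathrm i=\sqrt{-1}$.

### 3.1 Costs and samplers

Define
$$\Phi=2+\frac1M\sum_{j=1}^M\sum_{S\subseteq F_j}\chi_S .$$
For an integer $m\ge0$, say that $f:\Omega\to\mathbb C$ has *cost $m$* if $|\hat f(S)|\le\widehat{\Phi^m}(S)$ for all $S$. The constant $1$ has cost $0$, and complex conjugation preserves cost. We use three rules.

- **(R1)** If each $f_j$ is local at $j$ and $|f_j|\le1$, then $M^{-1}\sum_jf_j$ has cost $1$. Indeed, $\hat f_j$ is bounded by $1$ and supported on subsets of $F_j$.
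- **(R2)** Costs add under multiplication, because Fourier coefficients convolve.
- **(R3)** If each $f_h$ has cost $m$ and $\sum_h|\alpha_h|\le2^t$, then $\sum_h\alpha_hf_h$ has cost $m+t$. This follows from $\hat\Phi(\emptyset)\ge2$. In particular, cost $m$ implies cost $m+1$.

A *sampler of cost $m$* is a family of at most $2^m$ nonnegative functions $p_\xi$, each of cost $m$, with $\sum_\xi p_\xi=1$. In state $x$ it outputs $\xi$ with probability $p_\xi(x)$. By (R2), costs add when samplers are run in sequence, even if later samplers depend on earlier outputs.

**Lemma 1 (phase estimation).** Let $\nu_x$ be probability measures on $\mathbb R/2\pi\mathbb Z$. Suppose that $x\mapsto\int e^{\mathrm il\theta}\,d\nu_x$ has cost $\kappa l$ for all integers $l\ge0$, where $\kappa\ge1$. For each $n\ge1$, there is a sampler of cost $\kappa n$ whose output $\tilde\theta$ can be coupled with $\theta\sim\nu_x$ so that
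$$\Pr\bigl(\operatorname{dist}(\tilde\theta,\theta)>r\bigr)\le\frac7{nr}\qquad\text{for all }x\text{ and }r>0.$$

*Proof.* For $0\le h<n$, put
$$J_h(\theta)=\Bigl|\frac1n\sum_{l=0}^{n-1}e^{\mathrm il(\theta-2\pi h/n)}\Bigr|^2 .$$
Orthogonality gives $\sum_hJ_h=1$. Draw $\theta\sim\nu_x$ and output $2\pi h/n$ with probability $J_h(\theta)$. The output probability $\int J_h\,d\nu_x$ is an average of unimodular multiples of moments of order at most $n$ in absolute value. It therefore has cost $\kappa n$.

A grid point at distance $t$ from $\theta$ has probability at most $\pi^2/(nt)^2$. Summing on both sides of $\theta$ bounds the failure probability by $2\pi^2/(nr)^2+\pi/(nr)$. This is at most $7/(nr)$ when $nr\ge7$. Otherwise the claim is trivial. ∎

**Lemma 2 (amplitude estimation).** Let $q:\Omega\to[0,1]$ have cost $\kappa\ge1$. For each $n\ge1$, a sampler of cost $5\kappa n$ outputs $\tilde q\in[0,1]$ with
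$$\Pr\bigl(|\sqrt{\tilde q}-\sqrt{q(x)}|>r\bigr)\le\frac4{nr}\qquad\text{for all }x\text{ and }r>0.$$

*Proof.* Write $q(x)=\sin^2(\theta_x/2)$ and let $\nu_x$ be uniform on $\pm\theta_x$. Its moments are the Chebyshev polynomials $T_l(1-2q)$. The function $1-2q$ has cost $\kappa+2$. The recurrence $T_{l+1}(z)=2zT_l(z)-T_{l-1}(z)$ then shows that the $l$-th moment has cost $(\kappa+4)l\le5\kappa l$.

Apply Lemma 1 and output $\sin^2(\tilde\theta/2)$. The bound follows because $|\sin(\theta/2)|$ is $\frac12$-Lipschitz on the circle. ∎

**Lemma 3 (signed sums).** Let $B\ge1$ and $0<\delta\le1/2$. Let $a_j$ be real and local at $j$, with $|a_j|\le B$. Put $A=\sum_ja_j$ and $H=\sum_ja_j^2$. A sampler of cost $O(B\delta^{-4}\sqrt M)$ outputs $\tilde A$ such that, in every state,
$$\Pr\bigl(|\tilde A-A|\le\delta(1+\sqrt H+|A|)\bigr)\ge1-\delta .$$

*Proof.* **First stage.** The function $H/(MB^2)$ has cost $1$. Apply Lemma 2 with $r=1/(B\sqrt M)$ and $n=\lceil12B\sqrt M/\delta\rceil$. Set $s=1+B\sqrt{M\tilde q}$. Except with probability $\delta/3$,
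$$\sqrt H\le s\le\sqrt H+2.\tag{1}$$

**Second stage.** Fix the output $s$ and put $\sigma=\delta^2/20$. Give $\mathbb C^M$ the inner product $\langle v,v'\rangle=M^{-1}\sum_j\bar v_jv'_j$. Let $\Pi$ be the orthogonal projection onto the all-ones unit vector $\mathbf1$. Following [12], define
$$w_j=\frac{\sigma\sqrt M}{s}a_j(x),\qquad Z=\operatorname{diag}\Bigl(\frac{1-\mathrm iw_j}{1+\mathrm iw_j}\Bigr),\qquad G=(2\Pi-\mathrm{Id})Z .$$
The matrix $G$ is unitary for every $x$. Let $\nu_x$ be its spectral measure at $\mathbf1$, whose moments are $\langle\mathbf1,G^l\mathbf1\rangle$.

Expand the $l$ factors $2\Pi-\mathrm{Id}$ in this moment. The absolute values of the coefficients sum to $3^l$. Each term is a product of at most $l$ expressions $\langle\mathbf1,Z^t\mathbf1\rangle$, and each such expression has cost $1$ by (R1). The moment therefore has cost $3l$.

Apply Lemma 1 with $r=\delta\sigma/\sqrt M$ and $n=\lceil21/(\delta r)\rceil$. Represent its output in $(-\pi,\pi]$ and return
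$$\tilde A=-\frac{s\sqrt M}{2\sigma}\tilde\theta .$$
The total cost is $O(B\delta^{-4}\sqrt M)$.

**Accuracy.** Assume (1), and put $\mu=\langle\mathbf1,w\rangle=\sigma A/(s\sqrt M)$. Then $|\mu|\le\|w\|\le\sigma$. For $v=\mathbf1+\mathrm iw$ we have $Zv=\mathbf1-\mathrm iw$, so
$$Gv=v-2\mathrm i\mu\mathbf1=(1-2\mathrm i\mu)v-2\mu w .$$
Since $\|v\|\le\sqrt2$,
$$\|(G-e^{-2\mathrm i\mu})v\|\le2\mu^2\|v\|+2|\mu|\sigma\le5\sigma|\mu| .$$

Let $\Pi'$ be the spectral projection onto phases farther than $\delta|\mu|$ from $-2\mu$. On these phases, $|e^{\mathrm i\theta}-e^{-2\mathrm i\mu}|\ge2\delta|\mu|/\pi$. Hence $\|\Pi'v\|\le8\sigma/\delta$. This also holds when $\mu=0$, since then $Gv=v$ and $\Pi'v=0$. It follows that
$$\|\Pi'\mathbf1\|^2\le(8\sigma/\delta+\sigma)^2\le\delta/3 .$$

Thus, except with a further probability $2\delta/3$, we have $\operatorname{dist}(\tilde\theta,-2\mu)\le\delta|\mu|+r$. There is no wraparound, because $(2+\delta)|\mu|+r<\pi$. Therefore $|\tilde A-A|\le\delta(|A|+s)/2$, and (1) finishes the proof. ∎

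### 3.2 Likelihood ratios of Bayesian networks

The error term $\sqrt H$ in Lemma 3 can be large. For a log-likelihood ratio, however, $H$ is with high probability controlled by the sum itself. This lets us handle every network, with no assumption on treewidth, mixing, or how small the conditional probabilities are.

**Lemma 4.** Let $P,Q$ be beliefs and $0<\beta\le1$. A sampler of cost $O(\beta^{-5}\sqrt M)$ outputs $\tilde q\in[0,1]$ with
$$\mathbb E\Bigl|\tilde q-\frac{P(x)}{P(x)+Q(x)}\Bigr|\le\beta ,$$
both when $x\sim P$ and when $x\sim Q$.

*Proof.* Put $b=\ln(4/\beta)>1$, $B=6b$ and $\delta=\beta/(6B)$. Let
$$\ell_j=\ln\frac{P(x_j\mid x_{\mathrm{pa}(j)})}{Q(x_j\mid x_{\mathrm{pa}(j)})},\qquad L=\sum_j\ell_j,\qquad f(t)=\frac1{1+e^{-t}} .$$
The target is $f(L)$. Let $a_j$ be $\ell_j$ clipped to $[-B,B]$. Apply Lemma 3 and output $f(\tilde A)$. Exchanging $P$ and $Q$ reverses signs, and $f(-t)=1-f(t)$. So it suffices to treat $x\sim P$.

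Define
$$Y=\prod_j\frac{1+e^{-\ell_j}}2=e^{-L/2}\prod_j\cosh(\ell_j/2).$$
Then $P(x)Y(x)$ is the Bayesian network whose conditional tables are the averages of those of $P$ and $Q$. Hence $\mathbb E_PY=1$. Call $x$ *good* if $Y(x)\le e^b$. By Markov's inequality, $x$ is good with probability at least $1-e^{-b}$.

We claim that
$$\exp\Bigl(-\frac{a_j}2+\frac{a_j^2}{4B}\Bigr)\le\frac{1+e^{-\ell_j}}2 .\tag{2}$$
For $|\ell_j|\le B$, this says $\ln\cosh(a_j/2)\ge a_j^2/(4B)$. That holds because $t^{-2}\ln\cosh t$ decreases on $t>0$ and $\ln\cosh(B/2)\ge B/2-\ln2\ge B/4$. For $\ell_j<-B$, it follows from the case $\ell_j=-B$. For $\ell_j>B$, the left side of (2) is $e^{-B/4}\le1/2$.

Multiplying (2) over $j$ shows that every good state satisfies
$$H\le2B(A+2b).\tag{3}$$

*Clipping error.* Let $x$ be good. If nothing is clipped, then $A=L$. Otherwise $H\ge B^2$, so (3) gives $A\ge b$. Also $e^b\ge Y\ge e^{(B-L)/2}/2$, which gives $L\ge b$. In either case, $|f(A)-f(L)|\le e^{-b}$.

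*Estimation error.* By (3), a good state has $\sqrt H\le B/2+|A|+2b$. When Lemma 3 succeeds, it follows that
$$|\tilde A-A|\le\delta(B+2|A|)\le\tfrac14+\tfrac12|A| .$$
Since $f'(t)\le e^{-|t|}$,
$$|f(\tilde A)-f(A)|\le\delta(B+2|A|)e^{1/4-|A|/2}\le2\delta B .$$

Adding the two errors and the two failure probabilities gives $2e^{-b}+2\delta B+\delta\le\beta$. The cost is $O(B^5\beta^{-4}\sqrt M)=O(\beta^{-5}\sqrt M)$. ∎

### 3.3 One menu for all functions of low cost

**Lemma 5.** Given $m$ and $0<\alpha<1$, there is a family $\mathcal S\ni\emptyset$ of $O(M\alpha^{-4}2^{4(d+2)m})$ sets, each of size at most $(d+1)m$, with the following property. Every real function of cost $m$ is within $\alpha$, in the supremum norm, of $V_0=\operatorname{span}\{\chi_S:S\in\mathcal S\}$.

*Proof.* The Fourier coefficients of $\Phi^m$ are nonnegative and sum to
$$\Gamma=\Phi(1,\dots,1)^m\le2^{(d+2)m}.$$
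Dividing them by $\Gamma$ gives a distribution $\omega$ on sets of size at most $(d+1)m$.

Put $\tau=(\alpha/\Gamma)^2$ and draw $n=\lceil2(M+2)/\tau^2\rceil$ independent sets $S_h$ from $\omega$. By Hoeffding's inequality and a union bound, with positive probability
$$\Bigl|\mathbb E_{S\sim\omega}\chi_S(z)-\frac1n\sum_h\chi_{S_h}(z)\Bigr|\le\tau\qquad\text{for all }z\in\Omega.\tag{4}$$
Fix such a sample. Let $\mathcal S$ consist of its members and $\emptyset$.

Let $\mu:\Omega\to\mathbb R$ be orthogonal to $V_0$, with $\sum_x|\mu(x)|\le1$. Write $\mu[f]=\sum_x\mu(x)f(x)$. Apply (4) to the coordinatewise product $z=xy$, and sum against $\mu(x)\mu(y)$. Since every $\mu[\chi_{S_h}]$ vanishes, we obtain $\mathbb E_\omega\,\mu[\chi_S]^2\le\tau$.

Every $f$ of cost $m$ therefore satisfies
$$|\mu[f]|\le\Gamma\,\mathbb E_\omega|\mu[\chi_S]|\le\Gamma\sqrt\tau=\alpha .$$
By duality, the maximum of $\mu[f]$ over such $\mu$ is the distance from $f$ to $V_0$. ∎

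### 3.4 Moving allocations into the market

**Proposition 6.** Given $D,K,R$ and $0<\eta<1$, there is a space $V\supseteq\mathcal L$ spanned by at most $2^{\lambda'}$ characters of degree at most $\lambda'$, where
$$\lambda'=O\bigl((d+1)(KR/\eta)^7\sqrt M\bigr),$$
with the following property.

Let $P_1,\dots,P_K$ be any beliefs, and let $W\in\mathcal L$ be positive with $\max W\le R\min W$. Then there are:

- a linear map $\mathcal T:\mathbb R^\Omega\to V$ that preserves nonnegativity and satisfies $\mathcal TW=W$;
- measures $0\le Q_k\le P_k$, each of total mass at least $1-\eta$,

such that
$$\mathbb E_{P_k}\,v(\mathcal Ta)\ \ge\ \sum_yQ_k(y)\,v\bigl((1-\eta)a(y)\bigr)\tag{5}$$
for every $k$, every $a\ge0$, and every concave nondecreasing $v:[0,\infty)\to[0,\infty)$.

*Proof.* Put $\beta=\eta/(12K)$, $\bar P=K^{-1}\sum_kP_k$ and $\pi_k=P_k/(K\bar P)$.

**Step 1: the sampler.** For each pair $k<l$, run Lemma 4 on $(P_k,P_l)$ to obtain $\tilde q_{kl}$.

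The function $q=W/\max W$ has Fourier coefficients bounded by $1$ and supported on $\Delta$, where $\hat\Phi\ge1/M$. So $q$ has cost $1+\lceil\log_2M\rceil$. Use Lemma 2, with $n=\lceil4\sqrt R/\beta^2\rceil$, to estimate $\sqrt q$ within $\beta/\sqrt R$ with failure probability at most $\beta$.

Together these form a sampler $(p_\xi)$ of cost
$$m=O\bigl(K^2\beta^{-5}\sqrt M+\sqrt R\,\beta^{-2}\log(2M)\bigr)=O\bigl((KR/\eta)^7\sqrt M\bigr).$$
We choose $m$ to depend only on $M,K,R,\eta$.

**Step 2: resampling.** Discard outputs with $p_\xi\equiv0$. Draw $x\sim\bar P$, then $\xi$ from the sampler, and then $y$ from the posterior $\bar P(y\mid\xi)$. The pairs $(x,\xi)$ and $(y,\xi)$ have the same law. The transition kernel from $x$ to $y$ is
$$T_0(x,y)=\sum_\xi p_\xi(x)\bar P(y\mid\xi).$$

Define $r_{kl}(x,\xi)=\pi_k(x)-\tilde q_{kl}\,(\pi_k(x)+\pi_l(x))$. Since $\bar P\cdot(\pi_k+\pi_l)=(P_k+P_l)/K$, Lemma 4 gives $\mathbb E|r_{kl}|\le2\beta/K$. Moreover,
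$$\pi_k(x)\pi_l(y)-\pi_l(x)\pi_k(y)=r_{kl}(x,\xi)\,(\pi_k+\pi_l)(y)-r_{kl}(y,\xi)\,(\pi_k+\pi_l)(x).$$
So the left side has expected absolute value at most $4\beta/K$. By antisymmetry, this also holds for $k>l$. Summing over $l$ gives
$$\mathbb E|\pi_k(x)-\pi_k(y)|\le4\beta.\tag{6}$$

With probability at least $1-2\beta$, the wealth estimate is accurate at both $x$ and $y$. Since $q\ge1/R$, we then have $\sqrt{q(x)}\ge(1-2\beta)\sqrt{q(y)}$. Let $I(x,y)$ be the indicator of $W(x)\ge(1-\eta)W(y)$. As $4\beta\le\eta$,
$$\Pr(I=0)\le2\beta.\tag{7}$$

Set
$$Q_k^0(y)=K\sum_x\bar P(x)T_0(x,y)I(x,y)\min\{\pi_k(x),\pi_k(y)\}.$$
Bounding the minimum by each of its arguments gives
$$Q_k^0(y)\le P_k(y),\qquad Q_k^0(y)\le\sum_xP_k(x)T_0(x,y)I(x,y).\tag{8}$$
By (6) and (7), the mass of $Q^0_k$ is at least $1-6K\beta=1-\eta/2$.

**Step 3: the menu.** Apply Lemma 5 with $\alpha=\eta2^{-m}/4$. Let $V$ be spanned by the products $\chi_S\chi_{S'}$ with $S\in\mathcal S$ and $S'\in\Delta$. This space does not depend on the beliefs or on $W$. Since $|\Delta|\le M2^{d+1}$, it has the stated size and degree.

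Choose $\tilde p_\xi\in V_0$ within $\alpha$ of $p_\xi$, and put $p_\xi^+=(1-\eta/2)(\tilde p_\xi+\alpha)$. Then
$$p_\xi^+\ge(1-\eta/2)p_\xi,\qquad\sum_\xi p_\xi^+\le(1-\eta/2)(1+\eta/2)\le1 .$$
Therefore
$$T(x,y)=\sum_\xi p^+_\xi(x)\bar P(y\mid\xi)+\Bigl(1-\sum_\xi p_\xi^+(x)\Bigr)\bar P(y)$$
is a Markov kernel with $T(\cdot,y)\in V_0$ and $T\ge(1-\eta/2)T_0$. Define
$$(\mathcal Ta)(x)=\sum_yT(x,y)\frac{W(x)}{W(y)}a(y),\qquad Q_k=(1-\eta/2)Q_k^0 .$$
The map $\mathcal T$ has range in $V$, preserves nonnegativity and fixes $W$. Each $Q_k$ has mass at least $1-\eta$.

To obtain (5), apply Jensen's inequality to the sum over $y$, drop the terms with $I(x,y)=0$, and use (8). ∎

### 3.5 Welfare and equilibrium

Set
$$\alpha=\frac{\varepsilon}{8KR},\qquad\Lambda=(1+2/\alpha)^\gamma,\qquad\eta=\frac\alpha{4\Lambda}.$$
Take $V$ from Proposition 6, and list $(1+\chi_S)/2$ for each of its nonconstant characters. Since $1/\eta\le(32KR/\varepsilon)^{\gamma+1}$, the size and degree bounds of Theorem 1 hold. All endowments lie in $V$.

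**The allocation in (a).** Let $a$ be a nonnegative allocation of at most $(1-\varepsilon)W$. After dividing a further $\varepsilon W/2$ equally, we may assume that $a_i>0$ and $\sum_ia_i\le(1-\varepsilon/2)W$.

For an agent $i$ with belief $P_k$, put
$$m_i=\mathbb E_{P_k}a_i,\qquad b_i=\sum_y(P_k-Q_k)(y)\,a_i(y),$$
$$t_i=\alpha m_i+4\Lambda b_i,\qquad c_i=\frac{\mathcal Ta_i}{1-\eta}+t_i .$$
Summing within each belief class gives $\sum_im_i\le K\max W$ and $\sum_ib_i\le K\eta\max W$. Hence
$$\sum_it_i\le2\alpha K\max W\le\frac\varepsilon4\min W .$$
Also $\sum_i\mathcal Ta_i/(1-\eta)\le(1-\varepsilon/4)W$, because $\eta\le\varepsilon/4$. Thus $\sum_ic_i\le W$.

Fix an agent and drop the indices. Apply (5) to $a/(1-\eta)$ with $v(z)=u(z+t)-u(t)$. This gives
$$U(c)-U(a)\ge\sum_yQ(y)\bigl[u(a(y)+t)-u(a(y))\bigr]-\sum_y(P-Q)(y)\bigl[u(a(y))-u(t)\bigr].$$

By Markov's inequality, $Q(a\le2m)\ge1/2-\eta\ge1/4$. The first sum is therefore at least $(t/4)\,u'(2m+t)$.

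By concavity, the second sum is at most $b\,u'(t)$. The bound on risk aversion makes $z^\gamma u'(z)$ nondecreasing. Since $t\ge\alpha m$, this gives $u'(t)\le\Lambda u'(2m+t)$. Consequently,
$$U(c)-U(a)\ge u'(2m+t)\Bigl(\frac t4-\Lambda b\Bigr)=\frac{\alpha m}{4}\,u'(2m+t)>0 .$$
The remainder $W-\sum_ic_i$ is nonnegative and lies in $V$. Give it to any agent to obtain a marketed allocation.

**The allocation in (b).** Normalize $u_i(0)=0$ and take $c_i=\mathcal Ta_i$. This allocation is marketed. Concavity gives $u_i((1-\eta)z)\ge(1-\eta)u_i(z)$, so (5) yields
$$U_i(c_i)\ge U_i(a_i)-2\eta\,u_i(\max a_i).$$
This suffices because $2\eta\le\varepsilon$.

**Every equilibrium inherits the guarantees.** Suppose every agent strictly prefers a marketed allocation $c$ to an equilibrium with prices $p$. Write
$$c_i-e_i=s_i+\sum_hz_{ih}(g_h-p_h)$$
with constants $s_i$. Linear independence gives $\sum_is_i=0$, so some $s_i\le0$. That agent could afford $c_i-s_i\ge c_i$, contradicting her optimality. The equilibrium assertions in (a) and (b) follow.

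**An equilibrium exists.** We use the standard fixed-point argument. Given a distribution $Q$ on $\Omega$, agent $i$ maximizes $\exp U_i$ over
$$\{c\in V:\ 0\le c\le2W,\ \mathbb E_Qc\le\mathbb E_Qe_i\}.$$
The objective is continuous and quasiconcave. The constraint set is compact and convex. It varies continuously with $Q$, because $c=0$ satisfies the budget strictly. A price player chooses $Q$ to maximize $\mathbb E_Q(\sum_ic_i-W)$.

Kakutani's theorem gives a fixed point. There, the budget constraints and the price player's optimality imply $z:=W-\sum_ic_i\ge0$. The bounds $c_i\le2W$ are thus slack. So budgets bind, and by concavity the choices remain optimal without these bounds.

It follows that $\mathbb E_Qz=0$. If $z\ne0$, an agent could add $z\in V$ at no cost and gain. Hence $z=0$, and the prices $p_h=\mathbb E_Qg_h$ give an equilibrium. This proves Theorem 1. ∎

**Remark (some restriction on $K$ is necessary).** Take $W=1$ and one risk-neutral agent for each $z\in\Omega$, whose product belief puts mass at least $1-\zeta$ on $z$. Suppose a marketed allocation $c$ dominates the allocation $a_z=(1-\varepsilon)1_{\{z\}}$, with sure endowments. Then $c_z(z)\ge(1-\varepsilon)(1-\zeta)-\zeta$.

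The matrix $(c_z(x))$ is stochastic, so its rank is at least its trace. Letting $\zeta\to0$ shows that the domination property in Theorem 1(a) needs $\dim V\ge(1-\varepsilon)2^M$ when $K$ is unrestricted.

## 4. Proof of Theorem 2

For $s\in\Omega$ and $|t|<1$, let $P_{t,s}(x)=\prod_j(1+ts_jx_j)/2$. Write $\mathbb E_{t,s}$ for its expectation.

**Lemma 7.** Let $V\subseteq\mathbb R^\Omega$ have dimension $r\ge1$, and let $0<\rho\le1/4$. There is $s\in\Omega$ such that every $f\in V$ with $0\le f\le1$ satisfies
$$\mathbb E_{\rho,s}f-\mathbb E_{-\rho,s}f\le12\rho\log_2(2r).$$

*Proof.* For each $s$, let $f_s$ maximize the left side. Averaging over uniform $s$, define
$$\psi(t)=\mathbb E_s\,\mathbb E_{t,s}f_s=\sum_Sb_St^{|S|},\qquad b_S=\mathbb E_s\bigl[\chi_S(s)\hat f_s(S)\bigr].$$
Then $|\psi|\le1$ on $(-1,1)$.

Take a basis $v_1,\dots,v_r$ of $V$ that is orthonormal under the uniform measure. Write $f_s=\sum_h\alpha_h(s)v_h$. Then $b_S=\sum_h\hat\alpha_h(S)\hat v_h(S)$. Parseval's identity and Cauchy–Schwarz give
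$$\sum_S|b_S|\le\sum_h\|\alpha_h\|_2\le\sqrt r\,\bigl(\mathbb E_s\|f_s\|_2^2\bigr)^{1/2}\le\sqrt r .$$

Let $n=\lceil\log_2r\rceil$, and let $\psi_n$ be the part of $\psi$ of degree at most $n$. On $[-\frac12,\frac12]$ we have $|\psi-\psi_n|\le\sqrt r\,2^{-n}\le1$, so $|\psi_n|\le2$. For $|t|\le1/4$, Bernstein's inequality gives
$$|\psi_n'(t)|\le\frac{2n}{\sqrt{1/4-t^2}}\le5n .$$
On the same interval,
$$|(\psi-\psi_n)'(t)|\le\sqrt r\,\max_{l>n}\,l4^{1-l}\le\sqrt r\,2^{-n}\le1 .$$
Hence $\psi(\rho)-\psi(-\rho)\le2\rho(5n+1)\le12\rho\log_2(2r)$. The left side is the average over $s$ of the maximized differences, so some $s$ satisfies the bound. ∎

Now put $\delta=(1/2-\varepsilon)/3$. Choose $\zeta\in(0,1)$ so small that
$$(1-\zeta)u_i(\tfrac12+2\delta)+\zeta u_i(\delta)>u_i(\tfrac12+\delta)\qquad(i=1,2).\tag{9}$$
Let $\rho=\sqrt{2\ln(1/\zeta)/M}$.

If $c_0$ is small enough and $M$ is large, then $\rho\le1/4$, and every menu of at most $2^{c_0\sqrt M}$ securities satisfies $12\rho\log_2(2\dim V)\le\delta$. Take $s$ from Lemma 7. Give agent 1 the belief $P_{\rho,s}$ and agent 2 the belief $P_{-\rho,s}$.

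In any equilibrium, $c_1\in V$, $0\le c_1\le1$ and $c_2=1-c_1$. Therefore
$$\mathbb E_{\rho,s}c_1+\mathbb E_{-\rho,s}c_2\le1+\delta .$$
Each agent could decline to trade, so by Jensen's inequality each expectation is at least $1/2$. Each is thus at most $1/2+\delta$, and $U_i(c_i)\le u_i(1/2+\delta)$.

Consider the following alternative. Agent 1 receives $1/2+2\delta$ when $s\cdot x>0$, and $\delta$ otherwise. Agent 2 receives the other of these two amounts. The total is $1-\varepsilon$.

By Hoeffding's inequality, each agent believes she receives the larger amount with probability at least $1-e^{-M\rho^2/2}=1-\zeta$. By (9), both strictly prefer this allocation. So the equilibrium is not $\varepsilon$-efficient. ∎

## 5. Proof of Theorem 3

In this section $P_i$ denotes agent $i$'s belief. We use the standard first-order criterion: a feasible interior allocation is Pareto optimal exactly when the risk-neutral distributions $Q_i\propto P_i\,u_i'(c_i)$ all coincide.

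### Part (a)

**Sufficiency.** Let $u_i(z)=-e^{-z/\tau_i}$, and take a menu with $V=\mathcal L$. Define a distribution $Q$ and wealth profiles $c_i$ by
$$\ln Q=\frac{\sum_i\tau_i\ln P_i-W}{\sum_i\tau_i}+\text{const},\qquad c_i=\tau_i\ln(P_i/Q)+t_i .$$
Choose the constants $t_i$ so that $\mathbb E_Qc_i=\mathbb E_Qe_i$.

Then $\sum_ic_i-W$ is a constant with $Q$-mean zero, so it vanishes. Each $c_i$ lies in $\mathcal L$, and each $Q_i$ equals $Q$. This is a Pareto optimal equilibrium at prices $\mathbb E_Qg_h$.

**Necessity.** Take two agents with sure endowments, and let $P_2$ be uniform. At a Pareto optimum, $c_1$ is a positive multiple of $\ln P_1$ plus a constant. So $V$ contains the logarithm of every belief. In particular, it contains $\ln(1+x_jh)$ whenever $h$ depends only on $x_{\mathrm{pa}(j)}$ and $|h|<1$.

Let $S\subseteq\mathrm{pa}(j)$. Taking $h=\chi_S/2$ shows that $x_j\chi_S\in V$. Taking $h=\pm(1+\chi_S)/4$ and adding the two logarithms gives $\frac12(1+\chi_S)\ln\frac34\in V$, so $\chi_S\in V$. Hence $V\supseteq\mathcal L$, which requires $|\Delta|-1$ securities. ∎

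### Part (b)

Let $g=-\ln u'$. This is a $C^1$ bijection $I\to\mathbb R$ with positive derivative. For a constant total wealth $W\in I$, let $\varphi_W:\mathbb R\to I$ be the inverse of $z\mapsto g(z)-g(W-z)$. It is $C^1$ with positive derivative.

Take $P_1(x)\propto e^{\theta\cdot x}$ and $P_2$ uniform. The Pareto optima are exactly
$$c_1(x)=\varphi_W(b+\theta\cdot x),\qquad c_2=W-c_1,\qquad b\in\mathbb R .$$

**Step 1: for small $\theta$, these profiles lie in $V$.** Let $e(b,\theta)=\mathbb E_Qc_1$, where $Q\propto u'(c_2)$. If this optimum is an equilibrium, then agent 1's sure endowment equals $e(b,\theta)$. This is the first-order condition for scaling her portfolio.

The function $e$ is $C^1$, with $e(b,0)=\varphi_W(b)$ and
$$\varphi_W(b-\|\theta\|_1)\le e(b,\theta)\le\varphi_W(b+\|\theta\|_1).$$
Thus $e(b',\theta)=e(b,\theta)$ implies $|b-b'|\le2\|\theta\|_1$.

Fix a compact interval $J$. For all sufficiently small $\theta$, we have $\partial_be>0$ on the $1$-neighborhood of $J$. So for $b\in J$, the equation $e(b',\theta)=e(b,\theta)$ forces $b'=b$.

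Apply the hypothesis to the endowments $e(b,\theta)$ and $W-e(b,\theta)$. It follows that $\varphi_W(b+\theta\cdot x)\in V$ for all $b\in J$ and all sufficiently small $\theta$.

**Step 2: incompleteness makes $\varphi_W$ a polynomial.** Suppose $V\ne\mathbb R^\Omega$. Choose a nonzero $\mu$ orthogonal to $V$, and a set $S$ with $\sum_x\mu(x)\chi_S(x)\ne0$. By Step 1,
$$\sum_x\mu(x)\,\varphi_W(b+\theta\cdot x)=0$$
for $b\in J$ and small $\theta$.

Convolve in $b$ with a smooth, compactly supported kernel. Then apply $\prod_{j\in S}\partial_{\theta_j}$ at $\theta=0$. Since $J$ is arbitrary, the $|S|$-th derivative of every such smoothing of $\varphi_W$ vanishes everywhere. So $\varphi_W$ is a locally uniform limit of polynomials of degree less than $M$, and is itself a polynomial. This holds for every $W$.

**Step 3: polynomial sharing rules force CARA.** If $I=(0,\infty)$, then $\varphi_W$ is bounded and nonconstant, a contradiction.

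Let $I=\mathbb R$. For fixed $b$, the equation $g(c_1)-g(c_2)=b$ makes $c_1$ and $c_2$ increase together as $W$ increases. Hence $|\varphi_W-\varphi_0|\le|W|$. This bounded polynomial is constant, and its value at $b=0$ is $W/2$. Therefore
$$g(W/2+z)-g(W/2-z)=g(z)-g(-z)\qquad\text{for all }W,z.$$
Differentiating at $z=0$ gives $g'(W/2)=g'(0)$. So $-u''/u'=g'$ is constant and $u$ is CARA, a contradiction. ∎
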